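\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\thc}{\theta_{\rm crit}}
\newcommand{\cc}{c_{\rm crit}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Universal fronts and self-similar limits]{Universal fronts and self-similar limits for a nonlocal model from directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal reaction-diffusion equation proposed by Gu and Henderson as an approximation for the averaged endpoint density of a directed polymer with covariance kernel $R$. In one dimension, they obtained a uniform limiting profile on the scale $t^{2/3}$ when $R=\delta$ and the initial datum is even and radially decreasing. We remove both restrictions. We then resolve the edges of the profile. They converge to the critical Fisher-KPP wave, at a location with explicit terms of order $t^{2/3}$, $t^{4/9}$ and $t^{1/3}$ that depend neither on the datum nor on $R$. This description, together with the matching expansion of the energy, is valid if and only if $\int_{|x|>s}R=o(s^{-3/4})$. In two dimensions, we prove that the non-Gaussian self-similar profile of Gu and Henderson attracts all solutions with compactly supported data, for every $R$.
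\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\be\label{e.main}
\begin{cases}
\partial_t g=\frac12\Delta g+g\,\big(E(t)-R*g\big)\quad&\text{in }(0,\infty)\times\R^d,\\
g=g_0&\text{on }\{0\}\times\R^d,
\end{cases}
\qquad E(t)=\langle R*g,g\rangle .
\ee
The standing assumptions are those of \cite{GH2}. The datum $g_0\in C_c(\R^d)$ is a probability density. The kernel $R$ is either $\delta$ or a continuous function $\phi*\phi$, where $\phi$ is a continuous even probability density. We write $g$ for the global classical solution. For $t>0$ it is a positive probability density with Gaussian tails.

\subsubsection*{The origin of the model}
Gu and Henderson \cite{GH1} derived a hierarchy of equations for the correlation functions of the endpoint density of a polymer in a Gaussian environment that is white in time and has spatial covariance $R$. Closing the hierarchy by a factorization ansatz gives \eqref{e.main}. The ansatz is not justified there, and our results concern only \eqref{e.main}. As for the polymer, the basic question is how much of the long time behavior is independent of $R$ and $g_0$.

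\subsubsection*{Earlier results and an overview}
When $d=1$, the moments of $g$ grow according to the KPZ scaling $x\sim t^{2/3}$; see \cite{GH1} for $R=\delta$ and \cite{GH2} in general. The limiting profile was found in \cite[Theorem 1.3]{GH2} for $R=\delta$ and even, radially decreasing $g_0$. The authors expected the restriction on $g_0$ to be removable, and named the loss of the comparison principle as an obstacle to treating other kernels. When $d=2$ and $R=\delta$, they constructed a non-Gaussian self-similar solution \cite[Theorem 1.6]{GH2} and conjectured its stability. We prove the following.
\begin{enumerate}[(1)]
\item When $d=1$, the limiting profile is the same for all $R$ and $g_0$.
\item Its edges are traveling waves of width $t^{1/3}$, which we locate up to $o(t^{1/3})$. We also characterize the kernels for which these finer asymptotics hold.
\item When $d=2$, all solutions have the same self-similar limit.
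\end{enumerate}

\subsection{Main results}

\subsubsection{The limiting profile in one dimension}
Let $\cc=(3/2)^{2/3}$ and $\thc=18^{-1/3}$.

\begin{theorem}\label{t.profile}
Let $d=1$. For every $R$ and $g_0$ as above,
\[
\lim_{t\to\infty}t^{2/3}E(t)=\lim_{t\to\infty}t^{2/3}\|g(t)\|_2^2=\lim_{t\to\infty}t^{2/3}\|g(t)\|_\infty=\thc .
\]
Moreover, $t^{2/3}g(t,t^{2/3}x)\to\thc\1_{[-\cc,\cc]}(x)$ in $L^1(\R)$ and uniformly away from $\pm\cc$.
\end{theorem}

Theorem \ref{t.profile} follows at once from a quantitative statement, for which we need some notation. Let $-a=-2.338\ldots$ be the largest zero of the Airy function $\Ai$. Let $\Phi$ be the critical Fisher-KPP wave,
\[
\Phi''+2\Phi'+\Phi(1-\Phi)=0,\qquad\Phi(-\infty)=1,\quad\Phi(+\infty)=0 .
\]
As $z\to\infty$, one has $e^z\Phi(z)=Bz+B_0+o(1)$ with $B>0$. We fix the unique translate with $B_0=0$, and put $\omega=\int(\Phi-\1_{z<0})\,dz$. Define
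\be\label{e.rY}
\begin{gathered}
\tau=\Big(\frac{3t}2\Big)^{1/3},\qquad Y_*(\tau)=\tau-\frac{3a}7\tau^{1/3}-\frac{1+\omega}2,\\
r(\tau)=1+\frac{3a}7\tau^{-2/3}+\frac{1-\omega}{2\tau}.
\end{gathered}
\ee
Note that $\tau^2=\cc t^{2/3}$ and $(2\tau^2)^{-1}=\thc t^{-2/3}$. The kernel enters through
\[
S(s)=\int_{|x|>s}R\,dx,\qquad
\Theta(s)=\int\min\Big\{1,\frac{|x|}s\Big\}R(x)\,dx=\frac1s\int_0^sS,
\]
both of which vanish if $R=\delta$, and through
\[
\Lambda(\tau)=\tau^{1/4}+\int_0^\tau\Theta(s)\,ds .
\]
For every kernel, $\Theta$ decreases to zero, and so $\Lambda(\tau)=o(\tau)$.

\begin{proposition}\label{p.profile}
Let $d=1$. There is $C>0$ such that, for large $t$, each of
\[
2\tau^2E(t),\quad 2\tau^2\|g(t)\|_2^2,\quad 2\tau^2\|g(t)\|_\infty,\quad\text{and}\quad 2\tau^2g(t,\tau y)\ \text{ for }|y|\le Y_*-C\Lambda
\]
equals $r+O(\Lambda/\tau)$, while $2\tau^2g(t,\tau y)\le Ce^{-(|y|-Y_*-C\Lambda)/2}$ for all $y$.
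\end{proposition}

The main observation is that a comparison principle is hidden in \eqref{e.main}. When $R=\delta$, the function $v=g\exp(-\int_0^tE)$ solves
\be\label{e.hidden}
\partial_tv=\frac12\Delta v-\frac{v^2}{\int v\,dx}.
\ee
This equation is order preserving and homogeneous of degree one, and such flows are known not to expand Hilbert's projective metric (see \cite{LN}). In practice, this means that $g$ stays comparable to any accurate approximate solution of nearly unit mass, even though $E$ is unknown. A general kernel perturbs the growth rate by $o(t^{-2/3})$, which is small enough for the argument to survive. The proof is in Section \ref{s.profile}.

\subsubsection{The shape and location of the fronts}

\begin{theorem}\label{t.front}
Let $d=1$, and fix any $R$ and $g_0$ as above. The following are equivalent.
\begin{enumerate}[(a)]
\item $S(s)=o(s^{-3/4})$ as $s\to\infty$.
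\item As $t\to\infty$, both
\be\label{e.wave}
\sup_{x\in\R}\Big|2\tau^2g(t,x)-\Phi\Big(\frac{|x|}\tau-Y_*(\tau)\Big)\Big|\to0
\ee
and
\be\label{e.energy}
2\tau^2E(t)=1+\frac{3a}7\tau^{-2/3}-\frac{3+\omega}{2\tau}+o\Big(\frac1\tau\Big).
\ee
\end{enumerate}
\end{theorem}

Condition (a) holds when $R=\delta$ and whenever $\int|x|^{3/4}R\,dx<\infty$. It fails when $\phi$ is a multiple of $(1+|x|)^{-7/4}$. Under (a), the two fronts are at
\[
\pm\bigg[\Big(\frac{3t}2\Big)^{2/3}-\frac{3a}7\Big(\frac{3t}2\Big)^{4/9}-\frac{1+\omega}2\Big(\frac{3t}2\Big)^{1/3}\bigg]+o(t^{1/3}).
\]
In contrast with Bramson's theorem for the Fisher-KPP equation \cite{Br}, there is no logarithmic term at this precision, and no shift depending on the datum. Theorem \ref{t.front} is proved in Section \ref{s.front}.

\subsubsection{The self-similar limit in two dimensions}

\begin{theorem}\label{t.2d}
Let $d=2$. Among smooth probability densities with a Gaussian upper bound, the equation
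\be\label{e.steady}
\tfrac12\Delta G+\tfrac y2\cdot\nabla G+G\,(1+\|G\|_2^2-G)=0
\ee
has exactly one solution $G_*$. For every $R$ and $g_0$ as above, there are $C,\gamma>0$ such that, for $t\ge1$,
\[
\big\|t\,g(t,\sqrt t\,\cdot)-G_*\big\|_{L^1\cap L^\infty}\le Ct^{-\gamma}\Big(1+\int_1^ts^{\gamma-1}\Theta(\sqrt s)\,ds\Big).
\]
\end{theorem}

The right hand side always tends to zero, and it does so algebraically if $R$ has a finite moment of some positive order. We do not identify the best $\gamma$. By uniqueness, $G_*$ is radial and coincides with the non-Gaussian profile of \cite{GH2}. The proof, in Section \ref{s.2d}, upgrades the projective non-expansion to a strict contraction. It uses a weighted oscillation seminorm, an idea taken from the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.

\subsubsection*{Relation to work on Fisher-KPP fronts}
Delays of order $\tau^{1/3}$ in slowly varying media were discovered by Fang and Zeitouni \cite{FZ}. They were studied further by Nolen, Roquejoffre and Ryzhik \cite{NRR1}, Mallein \cite{Ma}, and Maillard and Zeitouni \cite{MZ}; the last of these gives the Airy constant and locates the front up to $O(1)$. The Airy term in \eqref{e.rY} has the same origin. Matching a wave to the solution of a linear Dirichlet problem is also a known method \cite{HNRR,NRR2}. In those works the medium is prescribed, whereas here it is generated by the solution. We need barriers that determine the position up to $o(1)$ under rough perturbations of the growth rate, and we construct them directly.

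For the nonlocal Fisher-KPP equation, Penington \cite{Pe} and Bouin, Henderson and Ryzhik \cite{BHR} showed that a heavy-tailed kernel slows the front, because the leading edge feels the competition of the bulk. That mechanism is behind the necessity of (a), although the critical exponent is different here.

\subsection{Notation and a priori estimates}
Constants $c,C>0$, and those implicit in $O(\cdot)$, may depend on $R$ and $g_0$ unless they are called absolute. We denote by $p_t$ the kernel of $e^{t\Delta/2}$. The only estimate that we take from the earlier work is \cite[Proposition 1.2 and Theorem 1.5]{GH2}:
\be\label{e.sup}
\|g(t)\|_\infty\le C(1+t)^{-\varkappa},\qquad\varkappa=\tfrac23\ \text{ if }d=1,\qquad\varkappa=1\ \text{ if }d=2 .
\ee
The reaction term in \eqref{e.main} is bounded by $\|g\|_\infty^2$, and $\|\nabla p_s\|_1\le Cs^{-1/2}$. Duhamel's formula on $[0,t]$ for $t\le1$, and on $[t-t^\varkappa/2,t]$ for $t\ge1$, therefore gives
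\be\label{e.grad}
\|\nabla g(t)\|_\infty\le C\min\{t^{-1/2},t^{-3\varkappa/2}\}.
\ee

\section{The limiting profile in one dimension}\label{s.profile}

In this section and the next, $d=1$ and $\tau$ is always large.

\subsection{The rescaled equation and a formal argument}
Define $u$ by
\[
r(\tau)\,u(\tau,y)=2\tau^2g(t,\tau y).
\]
Let $R_\tau(y)=\tau R(\tau y)$ and
\[
\cP=\partial_\tau-\partial_y^2-\frac y\tau\partial_y,\qquad\cN[u]=\cP u-r\,u(1-u).
\]
The operator $\cP$ is a multiple of the heat operator in the variables $(t,x)$, so the usual comparison principle for bounded functions applies to it. Equation \eqref{e.main} becomes
\be\label{e.u}
\cN[u]=(\nu+f)\,u,\qquad\nu(\tau)=2\tau^2E-r+\frac2\tau-\frac{r'}r,\qquad f=r\,(u-R_\tau*u).
\ee
By \eqref{e.sup} and \eqref{e.grad},
\be\label{e.apriori}
0<u\le C,\qquad|u_y|\le C,\qquad|\nu|\le C,\qquad|f|\le C\Theta(\tau).
\ee
Conservation of mass and \eqref{e.rY} give
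\be\label{e.mass}
\int u\,dy=\frac{2\tau}r=2(Y_*+\omega)+O(\tau^{-1/3}).
\ee
Since $2\tau^2E=\frac{r^2}{2\tau}\int u\,R_\tau*u$, we also have the identity
\be\label{e.nu}
\tau\nu=2-\frac{\tau r'}r-\frac{r^2}2\int u\,(1-R_\tau*u)\,dy .
\ee

We briefly explain \eqref{e.rY}; this paragraph is not used in the proofs. A front at $y=Y$ with growth rate $r$ should obey
\[
Y'+Y/\tau\approx2+(r-1)-a\tau^{-2/3}-\tau^{-1}.
\]
Here $a\tau^{-2/3}$ is the principal Dirichlet eigenvalue of $-\partial_z^2+z/\tau$ on the half-line, and $\tau^{-1}$ is the next correction. The mass constraint requires $r(Y+\omega)\approx\tau$. Solving these two relations gives \eqref{e.rY}. The eigenfunction lives at distance $\tau^{1/3}$ ahead of the front, where the bulk contributes about $S(\tau^{4/3})$ to $R_\tau*u$. This is $o(1/\tau)$ exactly when $S(s)=o(s^{-3/4})$.

\subsection{The barriers}
For $z\ge1$, set
\[
\Gamma(\tau,z)=\frac{2\tau^{1/4}}{z(\tau^{1/4}+z)^3}+\frac1{\tau^{2/3}z}+\frac1\tau .
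\]
This is the size of the perturbations that our barriers tolerate. We record that
\be\label{e.Gamma}
\Gamma\ge\frac1{4\tau^{1/2}z^4},\qquad\Gamma\ge(\tau z)^{-3/4},\qquad\Gamma\ge c_K\tau^{-3/4}\ \text{ if }z\le K\tau^{1/4}.
\ee
The middle bound follows from Young's inequality applied to the last two terms of $\Gamma$. The other two use only the first term.

\begin{proposition}\label{p.barrier}
There are absolute constants $0<c_0\le1\le C_0$ and $z_*\ge3$ with the following property. Fix $\eps\in(0,1]$, $M\ge1$, $z_1\ge z_*$ and $\beta\in\{\frac12,\frac34\}$, and let $T$ be sufficiently large in terms of these parameters. Let $Y\ge\tau/4$ be continuous and piecewise $C^1$ on a time interval starting at $T$, and suppose that
\[
\mu:=\frac1\tau\big(\tau(Y-Y_*)\big)'\qquad\text{satisfies}\qquad|\mu|\le M\tau^{-3/4}.
\]
Write $z=|y|-Y(\tau)$. Then there are bounded continuous functions $u^\pm\ge0$ such that:
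\begin{enumerate}[(i)]
\item Wherever $u^\pm>0$,
\[
\pm\frac{\cN[u^\pm]}{u^\pm}\ge
\begin{cases}
M\tau^{-\beta}&\text{if }z<z_1,\\
\pm\mu+c_0\eps\Gamma-C_0\eps\tau^{-1}\1_{z\le4\tau^{1/3}}&\text{if }z>z_1.
\end{cases}
\]
The functions are piecewise smooth in $y$. The corners of $u^+$ are concave and those of $u^-$ are convex, so that the comparison principle applies.
\item $u^\pm\le e^{-z/2}\le\frac14$ for $z\ge z_1$. For some $C,\gamma>0$ depending on the parameters,
\[
|u^\pm-\Phi(z)|\le C\tau^{-\beta}\1_{z\le z_1}+C\tau^{-1/4}e^{-\gamma|z|}.
\]
\item $u^-\le1-M\tau^{-\beta}$, and $u^-=0$ for $z\ge\tau^{1/2}$.
\item At each time, $u^+(\tau,\cdot)$ depends on $Y$ only through $Y(\tau)$, is nondecreasing in $\eps$, and is bounded below by a positive multiple of $e^{-|y|}$. If $u_0\le1+MT^{-\beta}$ and $u_0=O(e^{-|y|})$, then $u_0\le u^+(T,\cdot)$ whenever $Y(T)$ is large enough.
\end{enumerate}
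\end{proposition}

The construction does not involve $g$. It is carried out in Section \ref{s.construction}.

\subsection{Locating the fronts}
We now use the comparison principle suggested by \eqref{e.hidden}.

\begin{lemma}\label{l.locate}
We have $u\ge e^{-C\Lambda}$ for $|y|\le Y_*$, and $u\le Ce^{-(|y|-Y_*-C\Lambda)/2}$ for all $y$.
\end{lemma}

\begin{proof}
Take the barriers with $Y=Y_*$, $\eps=M=1$, $z_1=z_*$ and $\beta=\frac34$. Then $\pm\cN[u^\pm]\ge-C_0u^\pm/\tau$. By Proposition \ref{p.barrier}(ii) and \eqref{e.mass}, there is $K$ such that
\be\label{e.ratio}
\bigg|\frac{\int u\,dy}{\int u^\pm\,dy}-1\bigg|\le K\tau^{-3/4}.
\ee
Increase $T$ so that $KT^{-3/4}\le\frac12$, and set
\[
\lambda_\pm(\tau)=\int_T^\tau\nu\,ds\pm\Big(C_2+C_1\int_T^\tau\big(\Theta(s)+s^{-3/4}\big)\,ds\Big).
\]
We claim that, for large $C_1$ and $C_2$,
\be\label{e.sandwich}
e^{\lambda_-}u^-\le u\le e^{\lambda_+}u^+\qquad\text{for all }\tau\ge T.
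\ee
By (iii) and (iv), we may choose $C_2>0$ so that this holds at time $T$. Next,
\[
\frac{\cN[e^{\lambda_\pm}u^\pm]}{e^{\lambda_\pm}u^\pm}=\lambda_\pm'+\frac{\cN[u^\pm]}{u^\pm}+r\,(e^{\lambda_\pm}-1)\,u^\pm .
\]
Regard $\nu+f$ in \eqref{e.u} as a given coefficient. If $C_1$ is large, then $e^{\lambda_+}u^+$ is a supersolution as long as $e^{\lambda_+}\ge1-2K\tau^{-3/4}$. On any time interval starting at $T$ on which this holds, we thus have $u\le e^{\lambda_+}u^+$. Integrating in $y$ and using \eqref{e.ratio} gives the stronger inequality $e^{\lambda_+}\ge1-K\tau^{-3/4}$. By continuity, both inequalities persist for all time. Likewise, $e^{\lambda_-}u^-$ is a subsolution as long as $e^{\lambda_-}\le1+2K\tau^{-3/4}$, and integration improves this to $e^{\lambda_-}\le1+K\tau^{-3/4}$.

This proves \eqref{e.sandwich}, and shows that $\lambda_+\ge-1$ and $\lambda_-\le1$. The unknown function $\nu$ cancels in the difference $\lambda_+-\lambda_-$, which is at most $C\Lambda$. Hence $|\lambda_\pm|\le C\Lambda$. The lemma follows from \eqref{e.sandwich}, (ii), and the boundedness of $u$.
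\end{proof}

\subsection{The plateau: proof of Proposition \ref{p.profile}}
Proposition \ref{p.profile} is Lemma \ref{l.locate} and the next lemma, written in the original variables.

\begin{lemma}\label{l.plateau}
We have $u\le1+C\Lambda/\tau$ everywhere, and $u\ge1-C\Lambda/\tau$ for $|y|\le Y_*-C\Lambda$. In addition, $\int u^2=2\tau/r+O(\Lambda)$ and $|\nu|\le C\Lambda/\tau$.
\end{lemma}

\begin{proof}
Since $\Theta$ is nonincreasing, $\Theta\le\Lambda'\le\Lambda/\tau$. Thus $|f|\le C\Lambda/\tau$ and $|(\Lambda/\tau)'|\le\Lambda/\tau^2$. By Lemma \ref{l.locate}, all but $O(1)$ of the mass of $u$ lies in an interval of length $2\tau+o(\tau)$. The Cauchy--Schwarz inequality gives $\int u^2\ge2\tau-o(\tau)$, and then \eqref{e.nu} gives $\nu\ge-o(1)$. Hence $\kappa=r+\nu$ satisfies $\frac12\le\kappa\le C$ and $\kappa+f\ge\frac12$ after a large time $T$. The equation for $u$ reads $\cP u=u(\kappa+f-ru)$.

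Let $\rho'=\rho(\kappa-r\rho)$ and $\rho(T)=1$. Then $\rho$ lies between two positive constants independent of $T$. The function $\bar u=\rho\,(1+K\Lambda/\tau)$ satisfies
\[
\frac{\bar u'}{\bar u}-(\kappa+f-r\bar u)\ge r\rho\frac{K\Lambda}\tau-\frac{K\Lambda}{\tau^2}-f\ge0
\]
if $T$ and $K$ are large. After increasing $K$, we have $u\le\bar u$ at time $T$, and hence at all later times.

For the lower bound, observe that $W=1/u$ satisfies a linear inequality:
\[
(\cP+\kappa+f)W=r-2u_y^2/u^3\le r .
\]
On the region $|y|\le Y_*$, compare it with
\[
\overline W=\frac1\rho+\frac{K\Lambda}\tau+Z,\qquad Z=2e^{K\Lambda-Y_*/6}\cosh(y/6).
\]
Since $Y_*'\le1$ and $|y|\le\tau$, we have $\cP Z\ge-\frac{13}{36}Z$. Therefore
\[
(\cP+\kappa+f)\overline W\ge r+\frac f\rho+K\Lambda\Big(\frac1{2\tau}-\frac1{\tau^2}\Big)\ge r .
\]
For large $K$, Lemma \ref{l.locate} gives $W\le\overline W$ on the parabolic boundary, so $W\le\overline W$ throughout. If $|y|\le Y_*-6(K+1)\Lambda$, then $Z\le2e^{-\Lambda}\le\Lambda/\tau$. On this set, we conclude that $u=\rho+O(\Lambda/\tau)$.

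It follows that $\int u=2Y_*\rho+O(\Lambda)$, and \eqref{e.mass} forces $\rho=1+O(\Lambda/\tau)$. This proves the pointwise bounds. They imply that $\int u(1-u)=O(\Lambda)$, and the bound on $\nu$ follows from \eqref{e.nu} and \eqref{e.apriori}.
\end{proof}

\section{The sharp asymptotics of the fronts}\label{s.front}

In terms of $u$, statement (b) of Theorem \ref{t.front} reads
\be\label{e.b}
\|u(\tau,\cdot)-\Phi(|\cdot|-Y_*)\|_\infty\to0\qquad\text{and}\qquad\tau\nu(\tau)\to0 .
\ee
The displacement of the fronts caused by $\nu$ turns out to be
\[
\xi(\tau)=\frac1\tau\int_{\tau_0}^\tau s\,\nu(s)\,ds,
\]
where $\tau_0$ is a fixed large time. Both implications use the following upper bound.

\begin{lemma}\label{l.upper}
Suppose that $S(s)=O(s^{-\beta})$ with $\beta\in\{\frac12,\frac34\}$, and that $\nu=O(\tau^{-3/4})$. Then there is $C_3$ such that
\be\label{e.fupper}
f\le C_3\tau^{-1/2}u^{1/2}.
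\ee
Given $\eps\in(0,1]$, let $u^+$ be the barrier with $\mu=\nu+C_0\eps/\tau$, where $M$, $z_1$, $T$ and $Y(T)$ are chosen large, in this order. Then $u\le u^+$ for $\tau\ge T$, we have $Y=Y_*+\xi+C_0\eps+o(1)$, and
\be\label{e.z1}
C_3\tau^{-1/2}e^{-z/4}\le\tfrac12c_0\eps\Gamma\qquad\text{for }z\ge z_1 .
\ee
\end{lemma}

\begin{proof}
We have $u(y)-u(y-x/\tau)\le C\min\{|x|/\tau,u(y)\}$ and $\Theta(s)\le Cs^{-1/2}$. Hence
\be\label{e.pospart}
r\int R(x)\big(u(y)-u(y-x/\tau)\big)_+dx\le Cu\,\Theta(\tau u)\le C_3\tau^{-1/2}u^{1/2},
\ee
which gives \eqref{e.fupper}. Consequently,
\be\label{e.local}
\cN[u]\le u\,\big(\nu+\min\{C\tau^{-\beta},C_3\tau^{-1/2}u^{1/2}\}\big).
\ee
The right hand side is locally Lipschitz in $u\ge0$.

The first bound in \eqref{e.Gamma} gives \eqref{e.z1} for large $z_1$. By Proposition \ref{p.barrier}(i) and (ii), $u^+$ satisfies the reverse of \eqref{e.local}. For $z<z_1$ this is because $M$ is large, and for $z>z_1$ it is because of \eqref{e.z1}. Lemma \ref{l.plateau} gives $u\le1+M\tau^{-\beta}$, so the functions are ordered at time $T$ by (iv). Thus $u\le u^+$. The formula for $Y$, and the requirement $Y\ge\tau/4$, follow by integrating $\tau\mu$.
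\end{proof}

\subsection{Light tails: proof that (a) implies (b)}
Assume (a). Then $\Theta(s)=o(s^{-3/4})$ and $\Lambda=O(\tau^{1/4})$. By \eqref{e.apriori} and Lemma \ref{l.plateau},
\[
\|f\|_\infty=o(\tau^{-3/4}),\qquad\nu=O(\tau^{-3/4}),\qquad\xi=O(\tau^{1/4}).
\]

\textbf{Step 1: a matching lower bound.}
Fix $\eps\in(0,1]$. Let $u^-$ be the barrier with $\beta=\frac34$, $z_1=z_*$, $M$ and $T$ large, and
\[
Y(T)=\frac T2,\qquad\mu=\nu-\frac{C_0\eps}\tau-\tau^{-3/4}\1_{[T,T^2]}(\tau).
\]
Then $Y=Y_*+\xi-C_0\eps+o(1)$ as $\tau\to\infty$. Also, with $C$ independent of $T$,
\be\label{e.Ylower}
Y\ge Y_*-\frac{T^2}{2\tau}-C\tau^{1/4}\ge\frac\tau4 .
\ee
Lemma \ref{l.plateau} and Proposition \ref{p.barrier}(iii) show that $u^-\le u$ at time $T$.

We check that $\cN[u^-]\le(\nu+f)u^-$. For $z<z_1$, this holds because $M$ is large. For $z>z_1$, it is enough to have
\be\label{e.need}
-f\le c_0\eps\Gamma+\tau^{-3/4}\1_{[T,T^2]}.
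\ee
This is clear when $\tau\le T^2$. Let $\tau>T^2$, so that $Y\ge Y_*-C\tau^{1/4}$ by \eqref{e.Ylower}. If $K$ is a large constant and $z\ge K\tau^{1/4}$, then Lemma \ref{l.locate} gives $u\le Ce^{-z/8}$ within distance $z/2$ of $y$. By (a) and \eqref{e.Gamma},
\[
-f\le rR_\tau*u\le CS(\tau z/2)+Ce^{-z/8}=o(\Gamma).
\]
If $z\le K\tau^{1/4}$, then $-f\le o(\tau^{-3/4})=o(\Gamma)$, again by \eqref{e.Gamma}. These estimates are uniform in $z$ and $T$. Hence \eqref{e.need} holds for large $T$, and $u^-\le u$ for all $\tau\ge T$.

\textbf{Step 2: convergence to a displaced wave.}
Now put
\[
z=|y|-Y_*-\xi,\qquad\Psi(\tau,y)=\Phi(z),\qquad w=u-\Psi .
\]
Since $\eps$ is arbitrary, Step 1, Lemma \ref{l.upper} and Proposition \ref{p.barrier}(ii) give $\|w\|_\infty\to0$. With $\eps=1$, they also give $|w|\le C\tau^{-3/4}\1_{z\le0}+Ce^{-c|z|}$. By dominated convergence,
\be\label{e.w}
\|w\|_2\to0,\qquad\int|w|\,(1-\Psi)\,dy\to0 .
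\ee

\textbf{Step 3: the displacement vanishes.}
We have $\int\Psi=2(Y_*+\xi+\omega)+o(1)$, so \eqref{e.mass} gives $\int w=-2\xi+o(1)$. Integrating the equation for $\Phi$ gives $\int\Phi(1-\Phi)=2$. Using \eqref{e.w},
\[
\int u(1-u)=\int\Psi(1-\Psi)-\int w+2\int w(1-\Psi)-\int w^2=4+2\xi+o(1).
\]
Next, $\|\Psi-\Psi(\cdot-h)\|_2^2\le C\min\{|h|,\tau\}$, and so
\[
0\le\int u\,(u-R_\tau*u)=\frac12\int R(x)\,\|u-u(\cdot-x/\tau)\|_2^2\,dx\le C\|w\|_2^2+C\tau\Theta(\tau^2).
\]
The right hand side tends to zero. We insert these estimates in \eqref{e.nu}. As $(r^2-1)\xi\to0$, the result is
\[
\tau\nu=-\xi+o(1).
\]
On the other hand, $(\tau\xi)'=\tau\nu$ by definition. Thus $(\tau^2\xi)'=o(\tau)$, which gives $\xi\to0$ and then $\tau\nu\to0$. Together with Step 2, this proves \eqref{e.b}.\qed

\subsection{Heavy tails: proof that (b) implies (a)}
Assume \eqref{e.b}. In particular, $\xi\to0$.

\textbf{Step 1: $S(s)=O(s^{-1/2})$.}
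On $|y|\le Y_*$, we have $c\le u\le C$. Hence $J(\tau)=\int_{|y|\le Y_*}\log u\,dy$ is $O(\tau)$. By \eqref{e.u},
\[
\cP\log u\ge r\,(1-R_\tau*u)+\nu .
\]
Integrate this over $|y|\le Y_*$. All boundary terms are bounded, and so is $Y_*\nu$. Using \eqref{e.mass}, we obtain
\[
J'+\frac J\tau\ge-C+r\int_{|y|>Y_*}R_\tau*u\,dy\ge-C+c\,\tau S(2\tau^2).
\]
The last inequality holds because a translation by more than $2\tau$ moves $[-Y_*,Y_*]$ off itself. Multiplying by $\tau$ and integrating from $\tau/2$ to $\tau$ gives $\tau^3S(2\tau^2)\le C\tau^2$, as claimed. Lemma \ref{l.upper} therefore applies with $\beta=\frac12$.

\textbf{Step 2: extra competition ahead of the front.}
Suppose that (a) fails. By dyadic summation, there are $c_1>0$ and $s_n\to\infty$ with $\int_{s_n}^{2s_n}R\ge c_1s_n^{-3/4}$. Define $\tau_n$ by $s_n=6(2\tau_n)^{4/3}$, and let
\[
\tau\in[\tau_n,2\tau_n],\qquad I_\tau=[Y_*-\tau^{1/3},\,Y_*+5\tau^{1/3}].
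\]
For large $n$, if $y\in I_\tau$ and $x\in[s_n,2s_n]$, then $0\le y-x/\tau\le Y_*-\tau^{1/3}$. Thus $u(y-x/\tau)\ge\frac12$ by \eqref{e.b}. Combining this with \eqref{e.pospart}, and arguing in the same way for negative $y$, we find $c_2>0$ such that
\be\label{e.kill}
\cN[u]\le u\Big(\nu+C_3\tau^{-1/2}u^{1/2}-\frac{4c_2}\tau\big(\tfrac12-u\big)_+\1_{I_\tau}(|y|)\Big)\qquad\text{on }[\tau_n,2\tau_n].
\ee

\textbf{Step 3: a barrier that falls behind.}
Let $\eps_1=\min\{1,c_2/C_0\}$ and $\eps=c_0\eps_1/(4C_0)$. Let $u^+$ and $Y$ be given by Lemma \ref{l.upper} for this $\eps$. On $[\tau_n,2\tau_n]$, let $\tilde u^+$ be the barrier with the same $M,z_1,\beta$, with $\eps_1$ in place of $\eps$, and with
\[
\tilde Y(\tau_n)=Y(\tau_n),\qquad\tilde\mu=\nu-\frac{c_0\eps_1}{2\tau}.
\]
At time $\tau_n$, we have $u\le u^+\le\tilde u^+$ by Proposition \ref{p.barrier}(iv). For $z=|y|-\tilde Y>z_1$, since $\Gamma\ge1/\tau$,
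\[
\frac{\cN[\tilde u^+]}{\tilde u^+}\ge\nu+\frac12c_0\eps_1\Gamma-\frac{c_2}\tau\1_{z\le4\tau^{1/3}}.
\]
The difference $\tilde Y-Y_*$ is bounded, so $z_1<z\le4\tau^{1/3}$ implies $|y|\in I_\tau$. Recall also \eqref{e.z1}, and that $\tilde u^+\le e^{-z/2}\le\frac14$ for $z\ge z_1$. It follows that $\tilde u^+$ satisfies the reverse of \eqref{e.kill} for $z>z_1$. It does so for $z<z_1$ because $M$ is large. Therefore $u\le\tilde u^+$ at time $2\tau_n$. However,
\[
(\tilde Y-Y_*)(2\tau_n)=\frac12\Big(C_0\eps-\frac{c_0\eps_1}2\Big)+o(1)=-\frac{c_0\eps_1}8+o(1).
\]
Evaluating at $y=Y_*(2\tau_n)$ and letting $n\to\infty$ gives $\Phi(0)\le\Phi(c_0\eps_1/8)$. This is impossible, since $\Phi$ is strictly decreasing.\qed

\subsection{Construction of the barriers: proof of Proposition \ref{p.barrier}}\label{s.construction}

We use the classical facts that $\Phi'<0$, that $1-\Phi$ and $\Phi'$ are $O(e^{(\sqrt2-1)z})$ as $z\to-\infty$, and that $\Phi\sim Bze^{-z}$ as $z\to\infty$. Let $P=1+\Phi'/\Phi<1$. Since $(e^z\Phi)''=e^z\Phi^2$, the normalization $B_0=0$ implies
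\be\label{e.P}
P(z)=\frac1z+O(e^{-z/2})\qquad\text{for }z\ge1 .
\ee
Put $L=\tau^{1/3}$, $\zeta=z/L$, $b=4a/7$ and $\sigma=2-Y'-Y/\tau$. By \eqref{e.rY},
\be\label{e.sigma}
\sigma+r-1=\frac a{L^2}+\frac1\tau-\mu,\qquad\tilde\sigma:=\sigma-\frac b{L^2}=O(\tau^{-3/4}).
\ee
In particular, $\sigma>0$. Below, $o(\cdot)$ refers to $\tau\to\infty$ with the parameters fixed, and is uniform in $z$ and $Y$.

We look for barriers of the form $\Phi(z)Q(\tau,z)$. For $y\ne0$, the operator $\cP$ acts on functions of $(\tau,z)$ as $\partial_\tau-\partial_z^2-(2-\sigma+z/\tau)\partial_z$. The equation for $\Phi$ then gives
\be\label{e.NQ}
\begin{split}
\frac{\cN[\Phi Q]}\Phi={}&Q_\tau-Q_{zz}-\Big(2P-\sigma+\frac z\tau\Big)Q_z\\
&+\Big[\Big(\sigma-\frac z\tau\Big)(P-1)-(r-1)(1-\Phi)\Big]Q+r\Phi Q(Q-1).
\end{split}
\ee
For $z\ge1$, we use \eqref{e.sigma} to rewrite this as
\be\label{e.NM}
\begin{split}
\frac{\cN[\Phi Q]}\Phi={}&\cM Q+\mu Q+\Big(P-\frac1z\Big)\Big(\Big(\sigma-\frac z\tau\Big)Q-2Q_z\Big)\\
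&+(r-1)\Phi Q+r\Phi Q(Q-1),
\end{split}
\ee
where
\[
\cM Q=Q_\tau-Q_{zz}-\frac2zQ_z+\Big(\sigma-\frac z\tau\Big)\Big(Q_z+\frac Qz\Big)+\Big(\frac{\zeta-a}{L^2}-\frac1\tau\Big)Q .
\]

\textbf{Step 1: an approximate solution of $\cM q=0$.}
Let $A(\zeta)=\Ai(\zeta-a)/\Ai'(-a)$. Then $A''=(\zeta-a)A$, $A>0$ on $(0,\infty)$, and $A(\zeta)=\zeta+O(\zeta^3)$ near zero. Both $A$ and $A'$ decay faster than any exponential. Define
\[
q=\frac{A(\zeta)}\zeta\,e^\varphi,\qquad\varphi=\frac{bz}{2L^2}-\frac{z^2}{3\tau}.
\]
For $z\ge1$, with absolute constants,
\be\label{e.q}
0<q\le Ce^{-\zeta},\qquad q\ge c\ \text{ if }\zeta\le4,\qquad|q-1|+z|q_z|\le CL^{-2}z^2 .
\ee
The function $F=zq=LA(\zeta)e^\varphi$ satisfies
\[
z\cM q=F_\tau-F_{zz}+\Big(\frac{b-\zeta}{L^2}+\tilde\sigma\Big)F_z+\Big(\frac{\zeta-a}{L^2}-\frac1{L^3}\Big)F .
\]
We have $\varphi_z=L^{-2}(\frac b2-\frac23\zeta)$, $\varphi_{zz}=-\frac23L^{-3}$ and $\varphi_\tau=\frac13L^{-4}(\zeta^2-b\zeta)$. Hence
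\[
\begin{split}
e^{-\varphi}z\cM q={}&L^{-1}\big[(\zeta-a)A-A''\big]+L^{-2}A\big[\tfrac13+\tfrac23-1\big]\\
&+L^{-2}A'\big[-\tfrac13\zeta-(b-\tfrac43\zeta)+(b-\zeta)\big]\\
&+LA\big[\varphi_\tau-\varphi_z^2+L^{-2}(b-\zeta)\varphi_z\big]+\tilde\sigma\,(A'+LA\varphi_z).
\end{split}
\]
The first three brackets vanish, and the fourth is $O(L^{-4}(1+\zeta^2))$. We conclude that
\be\label{e.Mq}
|\cM q|\le C\big(\tau^{-4/3}+\tau^{-3/4}z^{-1}\big)=o(\Gamma).
\ee

\textbf{Step 2: a corrector.}
For $\ell\in\{\tau^{1/4},L\}$, let $h_\ell=1/(\ell+z)$. Then
\[
-\Big(\partial_z^2+\frac2z\partial_z\Big)h_\ell=\frac{2\ell}{z(\ell+z)^3},\qquad
\partial_\tau h_\ell\ge-\frac{h_\ell}{3\tau},\qquad
0\le\partial_zh_\ell+\frac{h_\ell}z\le\frac{h_\ell}z .
\]
Since $\sigma>0$ and $a<3$, it follows for large $\tau$ that
\[
\cM h_\ell\ge\frac{2\ell}{z(\ell+z)^3}+\frac{\zeta-3}{L^2}\,h_\ell .
\]
Set $h=h_{\tau^{1/4}}+250h_L$. If $\zeta\le4$, then $250\cM h_L\ge4/(L^2z)-750/\tau$, while the negative term in the bound for $\cM h_{\tau^{1/4}}$ is at most $3/(L^2z)$ in size. If $\zeta>4$, then $250\cM h_L\ge50/\tau\ge1/(L^2z)+1/\tau$, and there is no negative term. In both cases,
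\be\label{e.Mh}
\cM h\ge\Gamma-\frac{751}\tau\1_{\zeta\le4}.
\ee

\textbf{Step 3: the region $z\ge z_1$.}
Here we take $Q^\pm=q\pm\eps h$ and $u^\pm=\Phi\max\{Q^\pm,0\}$. We estimate the remaining terms of \eqref{e.NM} at points where $Q^\pm>0$. At such points, $Q^\pm$ is bounded by an absolute constant.

Since $|h_z|\le2\tau^{-1/2}$ for large $\tau$, \eqref{e.P} and \eqref{e.Gamma} give
\[
2\eps\,\big|(P-\tfrac1z)h_z\big|\le C\eps z^4e^{-z/2}\,\Gamma\le\tfrac14\eps\Gamma\qquad\text{for }z\ge z_*,
\]
where $z_*$ is a large absolute constant. The nonlinear term satisfies
\[
\pm r\Phi Q^\pm(Q^\pm-1)\ge-C\Phi\,|q-1| .
\]
By \eqref{e.P} and \eqref{e.q}, this lower bound and all the other error terms are $O(L^{-2}ze^{-z/2})$. This is $o(\Gamma)$ by the first bound in \eqref{e.Gamma}. Using \eqref{e.Mq} and \eqref{e.Mh}, we arrive at
\[
\pm\Big(\frac{\cN[u^\pm]}\Phi-\mu Q^\pm\Big)\ge\frac\eps2\Gamma-\frac{751\eps}\tau\1_{\zeta\le4}.
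\]
Now divide by $Q^\pm$, which is bounded below by an absolute constant when $\zeta\le4$. This proves (i) for $z>z_1$, with absolute $c_0$ and $C_0$. After increasing $z_*$, we also have $u^\pm\le e^{-z/2}$ in this region.

\textbf{Step 4: the region $z\le z_1$.}
Let
\[
\gamma=\frac{\Phi(z_1)}{16},\qquad\vartheta=\frac{4M\tau^{-\beta}}{\Phi(z_1)},\qquad D^\pm(\tau)=\pm\big(Q^\pm(\tau,z_1)-1\big)-\vartheta .
\]
Then $D^\pm=\eps\tau^{-1/4}(1+o(1))$ and $(D^\pm)'=O(1/\tau)$. Extend $Q^\pm$ continuously by
\[
Q^\pm=1\pm(\vartheta+D^\pm\chi),\qquad\chi=e^{\gamma(z-z_1)},
\]
and let $u^\pm=\Phi Q^\pm$. In \eqref{e.NQ}, we have $2P-\sigma+z/\tau\le3$ and $r\Phi Q^\pm\ge\frac34\Phi(z_1)$. The square bracket is $O(\tau^{-2/3}e^{z/3})=o(D^\pm\chi)$. Therefore
\[
\pm\frac{\cN[u^\pm]}\Phi\ge\big(\tfrac34\Phi(z_1)-o(1)\big)\vartheta+\big(\tfrac34\Phi(z_1)-\gamma^2-3\gamma-o(1)\big)D^\pm\chi .
\]
It follows that $\pm\cN[u^\pm]/u^\pm\ge\frac12\Phi(z_1)\vartheta=2M\tau^{-\beta}$.

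The corners at $z=z_1$ have the required sign. Indeed, $\pm Q^\pm_z$ is positive to the left of $z_1$, and its limit from the right is $\pm q_z+\eps h_z=-\eps\tau^{-1/2}(1+o(1))<0$. Taking the positive part in $u^-$ creates only convex corners.

It remains to remove the corner at $y=0$. Fix a smooth even $\chi_0$ with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Replace $u^\pm$ by $\chi_0u^\pm+(1-\chi_0)(1\pm\vartheta)$. For $0<|y|\le2$, the function $u^\pm-(1\pm\vartheta)$ and its derivatives appearing in $\cN$ are $O(Ye^{-\gamma Y})$. This is $o(\vartheta)$ because $Y\ge\tau/4$. The inequality above thus survives with $M$ in place of $2M$, which completes the proof of (i).

\textbf{Step 5: the remaining properties.}
Statement (ii) follows from the formulas and \eqref{e.q}. So does (iii), since $q<\eps h$ for $z\ge\tau^{1/2}$. For (iv), note that $Q^+$ does not involve $Y$ or $\mu$, and increases with $\eps$. At a fixed time, $\Phi Q^+\ge c\min\{1,e^{-z}\}$, and $\Phi Q^+\to1+\vartheta>1+M\tau^{-\beta}$ as $z\to-\infty$. Hence $u^+(T,\cdot)\ge u_0$ for $z\le-z_0$, with $z_0$ independent of $Y(T)$. For $z\ge-z_0$, we have $u_0\le Ce^{-Y(T)}e^{-z}\le u^+(T,\cdot)$ once $Y(T)$ is large.\qed

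\section{The self-similar limit in two dimensions}\label{s.2d}

We now take $d=2$, and use the variables $\tau=\log t$ and $G(\tau,y)=t\,g(t,\sqrt t\,y)$. For $\tau\ge0$,
\be\label{e.G}
\partial_\tau G=\tfrac12\Delta G+\tfrac y2\cdot\nabla G+G\,\big(k(\tau)-G+f\big),\qquad\int G\,dy=1 .
\ee
Here $k=1+tE(t)$ and $f=t\,(g-R*g)(t,\sqrt t\,y)$. By \eqref{e.sup} and \eqref{e.grad}, $|f|\le C\Theta(e^{\tau/2})$. Theorem \ref{t.2d} rests on two lemmas.

\begin{lemma}\label{l.loggrad}
There is $A>0$ such that, for all $\tau\ge0$ and $y\in\R^2$,
\be\label{e.loggrad}
|\nabla\log G+y|\le A .
\ee
Every smooth probability density that solves \eqref{e.steady} and has a Gaussian upper bound is positive and satisfies a bound of the same form.
\end{lemma}

\begin{lemma}\label{l.contract}
Let $G_1,G_2$ be positive solutions of \eqref{e.G}, with coefficients $k_i$ and $f_i$, that satisfy \eqref{e.loggrad}. Suppose that $|f_i|\le\eta(\tau)$, with $\eta$ continuous. Then, for some $C,\gamma>0$ depending only on $A$,
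\[
\|G_1(\tau)-G_2(\tau)\|_{L^1\cap L^\infty}\le C\Big(e^{-\gamma\tau}+\int_0^\tau e^{-\gamma(\tau-s)}\eta(s)\,ds\Big).
\]
\end{lemma}

No relation between $k_1$ and $k_2$ is assumed. Observe also that any probability density satisfying \eqref{e.loggrad} obeys
\be\label{e.gauss}
C_A^{-1}e^{-|y|^2/2-A|y|}\le G\le C_Ae^{-|y|^2/2+A|y|}.
\ee

\subsection{Deducing Theorem \ref{t.2d}}
Apply Lemma \ref{l.contract} to $G(\tau)$ and $G(\tau+s)$, with $s\ge0$ and $\eta=C\Theta(e^{\tau/2})$. The resulting bound is uniform in $s$ and tends to zero. Hence $G(\tau)$ converges in $L^1\cap L^\infty$, at the stated rate, to a probability density $G_*$ satisfying \eqref{e.gauss}. Moreover,
\[
k=1+\int G\,(G-f)\,dy\to1+\|G_*\|_2^2 .
\]
Passing to the limit in the weak form of \eqref{e.G} on $[\tau,\tau+1]$ shows that $G_*$ solves \eqref{e.steady}. It is smooth by elliptic regularity.

Finally, Lemmas \ref{l.loggrad} and \ref{l.contract}, with $\eta=0$, show that any two solutions of \eqref{e.steady} in the stated class coincide. In particular, $G_*$ does not depend on $R$ or $g_0$.\qed

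\subsection{The gradient bound: proof of Lemma \ref{l.loggrad}}
For $0\le t_0<t$, the Feynman--Kac formula gives
\[
g(t,x)=\int g(t_0,x')\,p_{t-t_0}(x-x')\ \mathbb E\exp\Big(\int_{t_0}^t(E-R*g)(s,X_s)\,ds\Big)\,dx'.
\]
Here $X_s=x'+\frac{s-t_0}{t-t_0}(x-x')+\mathsf b_s$, and $\mathsf b$ is a Brownian bridge vanishing at $t_0$ and $t$. Let $\pi(dx')$ be the probability measure obtained by dividing the integrand by $g(t,x)$. Differentiating in $x$ gives
\be\label{e.FK}
\Big|\nabla\log g(t,x)+\frac x{t-t_0}\Big|\le\frac{\int|x'|\,\pi(dx')}{t-t_0}+\int_{t_0}^t\frac st\,\|\nabla g(s)\|_\infty\,ds .
\ee
Take $t_0=0$ and $t\ge1$. Then $\pi$ is carried by the support of $g_0$, so the right hand side is at most $Ct^{-1/2}$ by \eqref{e.grad}. This is \eqref{e.loggrad}.

Now let $H$ be a solution of \eqref{e.steady} in the stated class. The function $g=t^{-1}H(x/\sqrt t)$ solves the equation in \eqref{e.main} with $R=\delta$ and $E=\|H\|_2^2/t$. It is positive by the Feynman--Kac formula. The proof of \eqref{e.grad} and scaling give $\|\nabla g(s)\|_\infty\le Cs^{-3/2}$ for all $s>0$. Apply \eqref{e.FK} with $t=1$ and $x$ fixed. For $t_0\le\frac12$, the density of $\pi$ is at most $C_x\,t_0^{-\|H\|_2^2}g(t_0,x')$. The Gaussian bound on $H$ then gives $\int_{|x'|\ge1}|x'|\,\pi(dx')\to0$ as $t_0\to0$. In the limit, $|\nabla\log H(x)+x|\le C$, with $C$ independent of $x$.\qed

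\subsection{The contraction: proof of Lemma \ref{l.contract}}
All constants in this proof depend only on $A$. The function $w=\log(G_1/G_2)$ solves
\[
\partial_\tau w=\tfrac12\Delta w+B\cdot\nabla w-mw+(k_1-k_2)+(f_1-f_2),
\]
where $B=\frac y2+\frac12\nabla\log(G_1G_2)$, and $m=(G_1-G_2)/w$ is the logarithmic mean of $G_1$ and $G_2$. We have $|B+y/2|\le A$ and $|w|\le C(1+|y|)$. The function $m$ lies between $G_1$ and $G_2$, so it satisfies \eqref{e.gauss}. Since the masses agree,
\be\label{e.zero}
\int mw\,dy=0 .
\ee

Let $\alpha,\gamma\in(0,1)$ be constants to be chosen. Write $\Sigma=|y|^2+|y'|^2$ and $V=1+\alpha\Sigma$. Let $n(\tau)>0$ solve $n'=-\gamma n+4\eta$, with $n(0)$ so large that
\be\label{e.osc}
w(\tau,y)-w(\tau,y')\le n(\tau)\,V\qquad\text{for all }y,y'
\ee
holds strictly at $\tau=0$. Whenever \eqref{e.osc} holds, we may average it in either variable against $m/\int m$. By \eqref{e.zero} and \eqref{e.gauss}, this gives
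\be\label{e.abs}
|w(\tau,y)|\le n\,(1+\alpha|y|^2+C_1\alpha).
\ee
Since $|G_1-G_2|=m|w|$, the lemma follows once \eqref{e.osc} is known for all $\tau$.

If it is not, then, because $w$ grows at most linearly, there is a first time at which equality holds at some pair $(y,y')$. At that point,
\be\label{e.touch}
\partial_\tau\big(w(y)-w(y')\big)\ge n'V\ge-\gamma nV+4\eta .
\ee
Equality in \eqref{e.osc}, together with \eqref{e.abs}, shows that $w(y)+C_1\alpha n$ and $C_1\alpha n-w(y')$ are both nonnegative. Their sum is at least $n$. Hence
\[
m(y)w(y)-m(y')w(y')\ge n\min\{m(y),m(y')\}-C\alpha n .
\]
We also have $\nabla w(y)=2\alpha ny$, $\nabla w(y')=-2\alpha ny'$ and $\Delta w(y)-\Delta w(y')\le8\alpha n$, while $2B(y)\cdot y\le-\frac12|y|^2+2A^2$. The term $k_1-k_2$ cancels when we subtract the equations at $y$ and $y'$. We obtain, for some $C_2\ge1$,
\be\label{e.gain}
\partial_\tau\big(w(y)-w(y')\big)-4\eta\le\alpha n\big(C_2-\tfrac12\Sigma\big)-n\min\{m(y),m(y')\}.
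\ee
Let $m_*>0$ be a lower bound for $m$ on $\{|y|^2\le4C_2\}$, and choose
\[
\alpha=\min\Big\{\frac{m_*}{2C_2},\frac1{4C_2}\Big\},\qquad\gamma=\min\Big\{\frac\alpha{16},\frac{m_*}8\Big\}.
\]
If $\Sigma\ge4C_2$, the right hand side of \eqref{e.gain} is at most $-\alpha n\Sigma/4\le-\alpha nV/8$. If $\Sigma\le4C_2$, then $V\le2$, and it is at most $-m_*n/2\le-m_*nV/4$. In either case it is at most $-2\gamma nV$, which contradicts \eqref{e.touch}.\qed

\end{document}
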